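# A Decidability Dichotomy for Concurrent Collapsible Pushdown Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collapsible pushdown systems with several stacks model concurrent programs with higher-order procedure calls. Their reachability problem is undecidable, but becomes decidable for ordered, phase-bounded and scope-bounded runs. We consider all restrictions imposed by a finite-state scheduler that chooses the active stack and how far into its past that stack may read. We prove a dichotomy. If the scheduler avoids two explicit patterns then, at every order, the configurations that can reach a given control state form an effectively regular set. Otherwise control state reachability is undecidable from some order on. It is decidable which case holds. The boundary is not given by tree-width: there is a scheduler whose first-order runs have bounded tree-width and whose reachability problem is undecidable at order two.

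## 1 Introduction

A program with recursive threads and finite shared memory is naturally modelled by a pushdown system with several stacks. Two stacks already simulate a Turing machine, so verification relies on restricting the runs explored. Context-bounded [18], phase-bounded [12], scope-bounded [13, 14], ordered [2, 3] and hole-bounded [1] runs all have decidable reachability. For first-order threads there is a common explanation: the runs have bounded tree-width [16], or bounded split-width [7].

Threads with higher-order calls are modelled by collapsible pushdown systems (CPDSs), which correspond to recursion schemes [9]. Seth [19] studied phase-bounding without collapse, and Kobayashi and Igarashi [10] studied context-bounded schemes. Hague [8] solved global reachability for ordered, phase-bounded and scope-bounded CPDSs by saturation, and asked for a general framework. The first-order frameworks do not apply directly, since the graph of a run of a single order-2 stack can have an undecidable MSO theory [8]. Clemente et al. [5, 6] later unified ordered systems and CPDSs, with tight complexity bounds. Their model also covers phase-bounding, but they leave the case of scope-bounding open.

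These results give sufficient conditions for decidability. Here we give a condition that is also necessary. We describe a restriction by a finite automaton, the *scheduler*, which picks the stack to be run in each context and limits the age of the data that the context may consume. Our results are the following.

1. **A dichotomy (§3).** If a scheduler contains no *circuit* and no *straddle*, then global reachability has a computable regular solution at every order (§5). If it contains either pattern, control state reachability is undecidable at some order, even without collapse (§4). The presence of these patterns is decidable.

2. **Decidable restrictions.** The three decidability theorems of [8] follow. So does decidability for the relaxed scope-bounding of [14], which was left open in [8], and for a common generalisation of phase- and scope-bounding.

3. **Limits of the first-order theory.** Bounded tree-width at order 1 does not imply decidability at order 2. No fixed order can take the place of order 1: for every $n$, some scheduler is decidable at order $n$ and undecidable at order $n+2$.

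Several ingredients come from earlier work. The term representation of stacks and the finite types of Appendix C.2 adapt the saturation arguments of [4, 5, 6]. Postponing part of a thread's computation is familiar from sequentialisation [11, 15]. The recursive equality test of §4.2 is in the spirit of Stockmeyer's nested counters [20].

## 2 Preliminaries

### 2.1 Multi-Stack CPDSs

**Collapsible Stacks.** Fix an order $n\ge 1$ and a finite alphabet $\Sigma$. We use the annotated stacks of [4], written as terms. For $1\le k\le n$, an order-$k$ stack is either the empty stack $\varepsilon_k$ or a term $a(u_0,u_1,\dots,u_k)$. Here $a\in\Sigma$ is the top character and $u_0$, a stack of any order, is its annotation. For $j\ge1$, $u_j$ is the order-$j$ stack that remains when the top element of the topmost order-$j$ stack is removed.

The operations on $w=a(u_0,\dots,u_n)$ are

$$
\begin{aligned}
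rew_b(w)&=b(u_0,\dots,u_n),\\
push^k_b(w)&=b(u_k,\ a(u_0,u_1),\ u_2,\dots,u_n),\\
copy_k(w)&=a(u_0,\dots,u_{k-1},\ a(u_0,\dots,u_k),\ u_{k+1},\dots,u_n) &&\text{for }k\ge2,\\
pop_k(w)&=b(u'_0,\dots,u'_k,\ u_{k+1},\dots,u_n)&&\text{if }u_k=b(u'_0,\dots,u'_k),\\
collapse_k(w)&=b(u'_0,\dots,u'_k,\ u_{k+1},\dots,u_n)&&\text{if }u_0=b(u'_0,\dots,u'_k).
\end{aligned}
$$

We call the proper subterms of $w$ *cells*. A push or copy *creates* one cell, and a pop or collapse *opens* one. A cell keeps its identity when it is duplicated. The creation time of the opened cell corresponds to the pop- or collapse-round of [8].

**Systems.** An order-$n$ *multi-stack CPDS* (MCPDS) has finitely many control states and, for each stack $i\in\{1,\dots,m\}$, finitely many rules $(p,a,o,p')$. Such a rule applies when the control state is $p$ and stack $i$ has top character $a$. It performs operation $o$ on stack $i$ and moves to $p'$. A set of configurations is *regular* if it is a finite union of sets $\{p\}\times L_1\times\dots\times L_m$ with each $L_i$ a regular tree language.

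### 2.2 Schedulers

**Definition 2.1 (Scheduler).** A *scheduler* consists of a finite set $S$ of *marks*, each owned by one stack, and a finite automaton with states $Q$ and transitions $\Delta$. Each transition is labelled by a pair $(s,O)$, where $s$ is a mark and $O$ is a set of marks with the same owner as $s$.

A *schedule* is an accepting path of the automaton, and its positions are called *contexts*. A context labelled $(s,O)$ is *on* the stack that owns $s$. It *moves* the marks in $O$ and *uses* $s$. Context $y$ *sees* context $x$ if $x\le y$, both are on the same stack, and the mark used by $y$ is not moved in $(x,y]$.

Intuitively, a context first moves some marks to the present, and may then read back as far as the mark it uses.

**Definition 2.2 (Admitted Run).** A run is *admitted* if it can be divided into consecutive, possibly empty, parts indexed by the contexts of some schedule, such that each part $y$

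1. uses only rules of the stack that $y$ is on, and
2. opens only cells created in contexts that $y$ sees, or cells of the first configuration if the mark used by $y$ has never been moved.

The *control state reachability problem* asks whether an admitted run leads from a control state $p_{in}$, with initial stacks $\bot(\varepsilon_1,\varepsilon_1,\dots,\varepsilon_n)$, to a control state $p_{out}$. The *global* problem asks for the set of all configurations from which an admitted run leads to $p_{out}$.

The standard restrictions are expressed as follows.

**Scope-Bounding.** Each stack has marks $s_0,\dots,s_\zeta$. Its $z$th context moves $s_z$ and uses $s_{z+1}$, with indices modulo $\zeta+1$. Thus it sees itself and the previous $\zeta$ contexts on its stack. Running the stacks in round-robin order gives the restriction of [8], and running them in any order gives that of [14]. When $\zeta=0$ a context sees only itself, and we call it *local*.

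**Phase-Bounding.** Add to the previous scheduler a *main* mark for each stack, which is never moved. The scheduler passes through a fixed number of phases. In each phase, one chosen stack may use its main mark instead of $s_{z+1}$. For $\zeta=0$ this admits all phase-bounded runs. For $\zeta>0$ it generalises both restrictions.

**Ordering.** Take $\zeta=0$ and let any context use the main mark of its stack. After such a *main context* on stack $j$, the next context on each stack $j'<j$ moves its main mark. This admits all ordered runs, because the lower stacks are empty whenever stack $j$ is consumed.

The last two schedulers admit slightly more than the original restrictions. An MCPDS can enforce those restrictions exactly by finite bookkeeping, so decidability transfers to them.

## 3 The Dichotomy

### 3.1 Moving Data Through a Schedule

Fix a schedule. For intervals and contexts, $x<I$ means that $x$ precedes all of $I$, and similarly for other comparisons.

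**Sessions.** The moves of a mark cut the schedule into intervals, each beginning at a move or at the start of the schedule. A *session* is a mark together with one of its intervals. It *covers* the positions of that interval, so every position is covered by $|S|$ sessions.

We write $\sigma(y)$ for the session that covers $y$ and whose mark $y$ uses, and we call $y$ a *context of* $\sigma(y)$. Thus $y$ sees an earlier context $x$ on its stack exactly when $\sigma(y)$ covers $x$. A session *surrounds* an interval $I$ if it covers $I$ and its mark is not moved in $I$.

**Loops.** A *loop* is a non-empty interval with the same scheduler state before and after it. It is a *loop for* two sets of contexts if it meets both sets.

**Definition 3.1 (Routes).**

- There is a *hop* from $x$ to $y$ if $x<y$ and $y$ sees $x$.
- There is a *transfer* from $x$ to another stack $j$ over $I$ if $x<I$, the session $\sigma(x)$ surrounds $I$, and $I$ is a loop for the contexts of $\sigma(x)$ and the contexts on $j$.
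- There is a *crossing* from $x$ to $y$ over $I$ if there is a transfer from $x$ to the stack of $y$ over $I$, with $I<y$ and with $\sigma(y)$ surrounding $I$.

A *route* is a non-empty sequence of contexts, each linked to the next by a hop or a crossing.

A hop lets a higher-order stack rewrite an old number into new cells. A transfer copies a number to another stack, one unit at a time, by repeating the loop.

### 3.2 Circuits and Straddles

The first pattern carries a number between stacks indefinitely.

**Definition 3.2 (Circuit).** A *circuit* is a route that ends with a crossing and whose first and last contexts are the same transition of the scheduler.

The second pattern gives the same number to one stack twice, once on each side of a context that may consume. A *feed* for stack $i$ is a route that avoids stack $i$, followed by a transfer from its last context to stack $i$. The interval of this transfer is the feed's *delivery*.

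**Definition 3.3 (Fork).** A *fork* at a context $y$ on stack $i$ consists of intervals $I_1<y<I_2$, where $I_2$ is the delivery of a feed starting at a context $z_2$, and one of the following holds.

- **(a)** $I_1$ is the delivery of a feed that also starts at $z_2$.
- **(b)** $I_1$ is the delivery of a feed starting at some $z_1$, and there is an interval $I_0<z_1,z_2$ surrounded by both $\sigma(z_1)$ and $\sigma(z_2)$. It is a loop for the contexts on the stack of $z_1$ and those on the stack of $z_2$.
- **(c)** $I_1<z_2$ is surrounded by $\sigma(z_2)$. It is a loop for the contexts on stack $i$ and those on the stack of $z_2$.

The *origin* of the fork is $z_2$, $I_0$ or $I_1$ respectively.

**Definition 3.4 (Straddle).** A *straddle* is a loop $\Lambda$ that contains a sequence of hops $x_0,\dots,x_h$, with $h\ge0$, and a fork at $x_h$, such that

1. $\sigma(x_0)$ surrounds $\Lambda$, and
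2. the intervals of the fork, including those of its crossings, are pairwise disjoint and contain no $x_j$ and no context of its routes.

A scheduler is *tame* if no schedule contains a circuit or a straddle. Otherwise it is *wild*.

**Theorem 3.5 (Dichotomy).**

1. For a tame scheduler and an MCPDS of any order, the solution of the global reachability problem is regular and computable. In particular, control state reachability is decidable.
2. For a wild scheduler one can compute an order at which control state reachability is undecidable, even without collapse.
3. It is decidable whether a scheduler is tame.

Part 1 is Theorem 5.1, and part 2 follows from Lemmas 4.1 and 4.2. For part 3, note that the contexts and intervals of a route occur from left to right, so a route can be coded by a fixed number of sets of positions. Both patterns are therefore MSO-definable properties of words over $\Delta$. By the Büchi–Elgot–Trakhtenbrot theorem [21], an MSO-definable set of words is effectively regular, so we can test for a schedule containing either pattern and find one if it exists.

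### 3.3 Consequences

**Corollary 3.6 (Decidable Restrictions).** The scope-bounding, phase-bounding and ordering schedulers of §2.2 are tame. Hence their global reachability problems have computable regular solutions at every order.

For the negative side we use two families of two-stack schedulers.

The *lax ordering* scheduler is the ordering scheduler, except that the main mark of stack 1 is moved only after every second main context on stack 2.

The *relay* $\mathcal R_d$, for $d\ge1$, repeats passages in alternating directions. A passage from stack $j$ to stack $j'$ has the form
$$g_1\cdots g_d\ \ b_1c_1\cdots b_tc_t\qquad(t\ge1).$$
The contexts $g_h$ and $b_h$ are on stack $j$, and the $c_h$ are local contexts on stack $j'$. Besides the mark for its local contexts, each stack has marks $s_1,\dots,s_{d+1}$. Context $g_h$ uses $s_h$ and moves $s_{h+1}$. Every $b_h$ uses $s_{d+1}$. Context $c_1$ also moves the mark $s_1$ of stack $j'$.

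**Corollary 3.7 (Undecidable Restrictions).**

1. Lax ordering is undecidable at order 2.
2. $\mathcal R_d$ is decidable at all orders below $d$ and undecidable at order $d+1$.
3. The order-1 runs admitted by $\mathcal R_1$ have bounded tree-width, although $\mathcal R_1$ is undecidable at order 2.

Both corollaries are proved in Appendix A.

## 4 Wild Schedulers

**Storing Numbers.** A stack *holds* $v$ at order $k$ if repeated applications of $pop_k$ show the top character $a$ exactly $v$ times and then show $\#$. To *write* $v$, we push $\#$ and then $v$ copies of $a$. The stack then holds $v$ at order 1.

To *scan* a stack that holds $v$ at order $k$, we run
$$c:=\text{top};\ \ rew_\#;\ \ \textbf{while } c=a\ \textbf{ do }\ \{\,copy_{k+1};\ pop_k;\ c:=\text{top};\ rew_a\,\}.$$
The body runs $v$ times. Afterwards the stack holds $v$ at order $k+1$, in cells created by the scan.

**Repeating Loops.** We may repeat each loop of a circuit or straddle any positive number of times and still have a schedule. The conditions in §3 remain true. Indeed, each says that a mark is not moved between two contexts or intervals of the pattern, and every other loop of the pattern lies wholly inside or wholly outside that range. With enough repetitions, a loop for two stacks accommodates any finite interleaving of operations on them.

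In both reductions the MCPDS simply executes the operations we describe, and unused contexts are left empty. Every run that reaches $p_{out}$ is then a correct simulation, whatever its schedule. We need only show that a halting computation fits some schedule.

### 4.1 Circuits

**Lemma 4.1 (Circuits).** If some schedule contains a circuit with at most $d$ hops in a row, then control state reachability is undecidable at order $d+1$.

*Proof.* Halting is undecidable for machines with one positive integer register whose instructions multiply by 2 or 3, or divide by 2 or 3 if possible and branch on the outcome [17].

The interval from the first context of the circuit up to, but excluding, its last context is a loop. We repeat it once per instruction. The initial value is written in the first context.

At the source of each hop we scan the number, so the target of the hop sees the new cells. During each crossing we pop the number from the source stack and write it on the target stack. The reading contexts belong to the source's session, so they see the cells they open. The target of the crossing sees the cells written.

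During the last crossing, the finite control also applies the current instruction and records the result modulo 6, which determines the outcome of the next division. Each crossing resets the order to 1 and each hop raises it by one, so order $d+1$ suffices. $\square$

### 4.2 Straddles

**Lemma 4.2 (Straddles).** Suppose some schedule contains a straddle with hops $x_0,\dots,x_h$, whose feeds have $f$ links and deliveries in total. Then control state reachability is undecidable at order $N=\max(h+2,f+1)$.

*Proof.* Let $i$ be the stack of $x_0$. If $I_1<x_j$ for some $j<h$, the fork is also a fork at $x_j$, and we drop the later hops. So we may assume that $h=0$ or $x_{h-1}<I_1$. We repeat $\Lambda$ as often as needed. Every copy of $x_0$ then sees all contexts on stack $i$ since the first copy of $\Lambda$ began.

**Delivering a Number Twice.** In one pass through $\Lambda$ we can guess a number $v$ and write it on stack $i$ during both $I_1$ and $I_2$.

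We guess $v$ at the origin and write it on the stack or stacks involved. In case (c) this is already the first delivery. We then follow the feeds in order of time. At the source of a hop we scan. During a crossing or delivery we scan the source stack while writing $v$ on the target stack.

By condition 2 of Definition 3.4, these actions do not overlap. The two feeds may meet on one stack, but this is harmless. Each action leaves that stack holding $v$, and a context that sees an earlier copy of $v$ also sees any more recent one. There are at most $f$ scans, so order $f+1$ suffices.

**Delivering to Two Views.** A *view* is a topmost order-1 stack of stack $i$. We *save* a view by $copy_N$, and *fetch* the most recently saved view by $pop_N$.

Let $V$ be the view at $x_0$ in one pass, and let $V'$ be obtained from $V$ by a finite-state sequence of $pop_1$ operations. In the next pass we can write the same $v$ on top of both $V$ and $V'$, and save both results with a tag on top.

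If $h=0$, we write on $V$ and save during $I_1$. In $x_0$ we pop the tag and the number, and continue down to $V'$. We write and save again during $I_2$.

If $h\ge1$, in $x_0$ we perform $copy_2$ and pop down to $V'$. Now $pop_2$ leads to the other view. In $x_j$, for $0<j<h$, we perform $copy_{j+2}$ and then $pop_{j+1}$. This opens a cell created in $x_{j-1}$ and exchanges the roles of the two views, after which $pop_{j+2}$ leads to the other one. During $I_1$ we write and save. In $x_h$ we perform $pop_{h+1}$, and during $I_2$ we write and save again.

**Testing Equality.** A *task* is a saved view of the form
$$(\gamma,\delta,\delta')\ \ a^{v_1}\#\ a^{v_2}\#\cdots,\qquad \gamma\in\{1,2\},\quad\delta,\delta'\in\{0,1\}.$$
It is *true* if $v_1-\delta=v_{1+\gamma}-\delta'\ge0$.

To process a task, we fetch it in $x_0$. Put $e=v_1-\delta$ and $e'=v_{1+\gamma}-\delta'$. We fail if either is negative. If $e=0$, we check directly that $e'=0$. Otherwise let $V$ and $V'$ be the suffixes of the view that begin with $a^{e-1}\#$ and $a^{e'-1}\#$, in the first block and in block $1+\gamma$ respectively. We fail if $e'=0$. We write one guessed number $v$ on both views and save them with tag $(1,0,0)$.

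The two new tasks state that $v=e-1$ and that $v=e'-1$. If both are true, so is the original task. Hence, if all tasks are eventually discharged, all were true. Conversely, a true task with $e>0$ can be replaced by two true tasks with a smaller value of $e$. So every finite collection of true tasks can be discharged.

**The Reduction.** Halting is undecidable for two-counter machines [17]. In the first copy of $x_0$, we save a special stop view and guess a halting computation. For each configuration we push two blocks, one per counter, starting from two empty blocks. Zero tests are checked as the blocks are guessed.

For each block after the first two, we push a tag with $\gamma=2$, save the view, and pop the tag. The tag expresses the required increment, decrement or equality. We then process tasks, and enter $p_{out}$ when the stop view is fetched. This is possible exactly when the machine halts. $\square$

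## 5 Tame Schedulers

We prove a slightly stronger form of Theorem 3.5(1).

**Theorem 5.1 (Global Reachability).** Suppose no schedule contains a straddle, or a circuit with at most $n$ hops in a row. Then the solution of the global reachability problem for an order-$n$ MCPDS is regular and computable.

The algorithm removes consuming operations in rounds. In each round it treats contexts at which the current stack matters only up to a congruence of finite index, and replaces their operations by finite-state steps. We first say which contexts are treated in which round.

Throughout, put $D=|\Delta|$, $\ell=(D+1)(n+1)$ and $K=|Q|(5\ell+5)$.

### 5.1 Ranks

An interval is *$t$-fold* for two sets of contexts if it splits into $t$ consecutive intervals that each meet both sets. A $|Q|$-fold interval contains a loop for these sets. *Wide* transfers and crossings are defined as in Definition 3.1, with "$2K$-fold for" in place of "a loop for".

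Let $A$ be a set of contexts. An *$A$-route* is a sequence of contexts of $A$ linked by hops and wide crossings, with at most $n$ hops in a row. It has at most $D$ crossings, since otherwise two crossings end at the same transition and we obtain a forbidden circuit. Hence it has fewer than $\ell$ links.

For $y\in A$, the *horizon* $H_A(y)$ is the set of contexts reached from $y$ by $A$-routes without crossings. We call $y$ an *$A$-sink* if no $A$-route from $y$ has a crossing.

Put $T_0=y$, and let $T_{h+1}$ be the last context of $A$ that sees $T_h$. By induction on $h$, a context reached in at most $h$ hops is no later than $T_h$. So $H_A(y)\subseteq[T_0,T_n]$.

**Definition 5.2 (Ranks).** Let $A_0$ be the set of all contexts. A context $y\in A_r$ on stack $i$ is *ready in round $r$* if, for some $p\le r$, the following hold, with the $T_h$ computed in $A_p$.

1. $y$ is an $A_p$-sink.
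2. Every context of $A_r\cap[T_0,T_n]$ that is not on stack $i$ has an $A_p$-route leading either to stack $i$ or to a context whose session covers some $T_h$.

We obtain $A_{r+1}$ by removing from $A_r$ the contexts that are ready in round $r$. These contexts have *rank* $r$.

**Lemma 5.3 (Bounded Rank).** There is a computable $R$ such that $A_R=\emptyset$ in every schedule.

The contexts on each stack fall into *$r$-segments*. Two consecutive contexts $x<x'$ on a stack are in the same $r$-segment if some $z\in A_r$ with $z\ge x'$ sees $x$. If only contexts of $A_r$ consume, different segments share no data.

The next lemma is where the absence of straddles is used. It says that, at each point of a ready context's horizon, we can separate past from future without dividing the local part of any other stack's segment. Some earlier contexts may have to be counted as part of the future.

**Lemma 5.4 (Cuts).** There is a computable $C$ with the following property. Let $y_0$ on stack $i$ have rank $r$. Then $H_{A_r}(y_0)$ is covered by at most $C$ disjoint intervals, called *stretches*. The first is $\{y_0\}$, and each begins and ends on stack $i$.

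Moreover, for each context $y$ on stack $i$ in a stretch $J$, there is a set $P_y$ of contexts of $J$ before $y$ such that

1. $P_y$ contains all contexts of $J$ on stack $i$ before $y$, and $P_y\subseteq P_{y'}$ whenever $y<y'$;
2. for each $r$-segment of another stack, its contexts in $J$ are all inside or all outside $P_y$;
3. if $y\in H_{A_r}(y_0)$, then $P_y$ is a union of at most $C$ intervals.

Both lemmas are proved in Appendix B.

### 5.2 Machines

A *machine* has a finite control graph and works on terms over a finite alphabet. As in §2.1, a symbol of order $k$ has children $0,\dots,k$, and child $j\ge1$ has order $j$. Each stack is a tuple of *registers* $(u_0,\dots,u_n)$, with $u_j$ of order $j$ for $j\ge 1$.

Every edge belongs to one stack and has one of three actions.

- *Build:* replace the tuple by a fixed tuple of terms over the registers.
- *Open* a given symbol $f$ of order $k$ in a given register, $0$ or $k$. If that register holds $f(u'_0,\dots,u'_k)$, the new tuple is $(u'_0,\dots,u'_k,u_{k+1},\dots,u_n)$. We say that registers $k+1,\dots,n$ are *kept*.
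- *Overwrite:* replace the tuple by any member of a given finite union of products of regular tree languages. All cells of the new tuple count as newly created.

We write $Pre^*(M)$ for the configurations of $M$ that can reach a final control state.

**The Machine $M_0$.** Each $A_r$ is MSO-definable. By Lemma 5.3, we can therefore compute a trim automaton for the schedules whose contexts are labelled with their ranks. The machine $M_0$ is the product of this automaton with the MCPDS, with top characters kept in the control state.

Each context has an entry edge, edges for the rules it applies, and an exit edge. Entry and exit edges leave the registers unchanged. Control states inside a context record its label and rank. Final states lie between contexts, at $p_{out}$ and an accepting state of the automaton.

To enforce Definition 2.2, each register has a *colour*: a set of marks, stored in the control state. Each symbol also stores a colour for each child. Colours are maintained as follows.

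- A new cell gets the full colour and stores the colours of the registers that become its children. A copied register keeps its colour.
- An entry edge removes the marks it moves from the colours of all registers.
- An opening edge requires the mark in use to be in the colour of the opened register. Each child gets the intersection of that colour with its own stored colour.

If all colours are initially full, the colour of a register is the set of marks not moved since its cell was created. So the runs of $M_0$ from its initial to its final control states are exactly the admitted runs to $p_{out}$.

### 5.3 The Algorithm

We construct machines $M_0,\dots,M_R$ such that $M_r$ has no opening edges in contexts of rank below $r$. The construction rests on the following lemma, proved in Appendix C.

**Lemma 5.5 (Finite Index).** One can compute a congruence $\approx_r$ of finite index on the terms of $M_r$ with the following property. If the control state is inside a context of rank $r$ on stack $i$, then replacing the registers of stack $i$ by $\approx_r$-equivalent terms preserves membership in $Pre^*(M_r)$.

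To obtain $M_{r+1}$, we first annotate $M_r$. The control state records the $\approx_r$-classes of the registers, and every symbol records the classes of its children. All three actions can maintain this information.

Next consider an edge from $p$ to $p'$ with both ends inside a context of rank $r$. We replace it by edges from $(p,\bar\kappa)$ to $(p',\bar\kappa')$, one for each pair of tuples of classes such that the action takes some member of $\bar\kappa$ to some member of $\bar\kappa'$. The new edge overwrites the stack with any correctly annotated member of $\bar\kappa'$. The classes of the other stacks are unchanged. All these edges are computable from $\approx_r$.

*Proof of Theorem 5.1.* We claim that a configuration is in $Pre^*(M_r)$ if and only if its annotated version is in $Pre^*(M_{r+1})$.

Every step of $M_r$ is matched by a step of $M_{r+1}$, which gives one direction. For the converse, use induction on the length of a run of $M_{r+1}$. Only the new edges need attention. If one takes $c$ to $c'$, then $M_r$ has a step from $c_0$ to $c_0'$, where $c_0$ and $c_0'$ differ from $c$ and $c'$ only by equivalent registers on the active stack. By induction, $c'\in Pre^*(M_r)$. Lemma 5.5 gives the same for $c_0'$. It then holds for $c_0$ and, by Lemma 5.5 again, for $c$.

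By Lemma 5.3, $M_R$ has no opening edges. Membership in $Pre^*(M_R)$ thus depends only on the control state, and is computed by graph search. The successive annotations are computed by bottom-up tree automata. Pulling the result back through them gives the required regular set. $\square$

For a fixed scheduler and order, the number of rounds is fixed and the algorithm runs in elementary time.

## 6 Conclusion

We have characterised the finite-state schedulers under which reachability for concurrent CPDSs is decidable at every order. Whenever it is, the global problem also has a regular solution.

The characterisation concerns all orders together, and we have not found the least undecidable order of every wild scheduler. If there is no straddle and $d\ge1$ is least such that some circuit has at most $d$ hops in a row, our results place that order at $d$ or $d+1$. We have not tried to optimise the complexity. It would also be interesting to treat games, dynamic thread creation, and restrictions that depend on stack contents.

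## A Proofs for the Examples

### A.1 Proof of Corollary 3.6

In the three schedulers of §2.2, a session of a mark $s_z$ has at most one context. Also, a loop that contains a context on some stack moves all the marks $s_z$ of that stack. Hence the source of a transfer, the target of a crossing, and the context $x_0$ of a straddle all use main marks. The scope-bounding scheduler has no main marks, so it is tame.

**Phase-Bounding.** Every loop lies within one phase. A circuit or straddle would put main contexts of two different stacks in the same phase, which is impossible.

**Ordering.** A loop containing a main context on stack $j$ and a context on stack $j'<j$ moves the main mark of $j'$. So every crossing leads to a higher stack, and there is no circuit.

Suppose there is a straddle on stack $i$. Since $\Lambda$ does not move the main mark of $i$, the feed with delivery $I_2$ ends on a stack below $i$. As crossings go upwards, the whole feed lies on stacks below $i$.

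The context $x_h$ is main, since it is either $x_0$ or sees an earlier context. The feed leads from its origin before $x_h$ to its delivery after $x_h$, and none of its intervals contains $x_h$. Some session of a lower stack therefore covers contexts on that stack on both sides of $x_h$. But the first context on that stack after $x_h$ moves both of its marks, a contradiction. $\square$

### A.2 Proof of Corollary 3.7

**Lax Ordering.** Let $\Lambda$ consist of the following, in order:

1. a main context on stack 2 that triggers a move;
2. a context on stack 1 that performs the move;
3. a loop $I_1$ made of a local context on stack 2 and a main context on stack 1;
4. a main context $x_0$ on stack 2;
5. a main context $z_2$ on stack 1;
6. a second copy $I_2$ of the loop.

This is a straddle of kind (c) with $h=0$ and $f=1$. Lemma 4.2 applies at order 2.

**Relays.** A loop that does not lie within one factor $b_1c_1\cdots b_tc_t$ moves every mark. So transfers start only at contexts $b_h$, and crossings end only at the next $g_1$.

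Reaching some $b_h$ from $g_1$ takes at least $d$ hops. Two passages give a circuit with exactly $d$ hops in a row. In a straddle, $x_0$ would be some $b_h$ and a feed would end at a local context, which has no transfer. Part 2 now follows from Lemma 4.1 and Theorem 5.1.

**Tree-Width.** The graph of an order-1 run has the operations as vertices, with edges between consecutive operations and between matching pushes and pops. Runs with two phases have bounded tree-width [16].

Take a run admitted by $\mathcal R_1$. Split each $g_1$ just after its last pop of a cell created before it, or at its start if there is no such pop. No matching edge crosses a split. Indeed, cells created earlier in that $g_1$ have already been popped, and no later context sees anything before that $g_1$.

Between two splits, delete the maximal factors that run from a push to its matching pop inside one local context. What remains pops first from one stack and then from the other, so it has two phases. Each deleted factor is outerplanar and attached only at its two ends. Restoring these factors and joining the pieces by single edges keeps the tree-width bounded. $\square$

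## B Proofs for Ranks and Cuts

### B.1 Proof of Lemma 5.3

Let $J$ be an interval in which no mark of $\Pi\subseteq S$ is moved. Call $y\in A_p$ *$(J,\Pi)$-confined in round $p$* if every $A_p$-route from $y$ stays in $J$ and visits no context using a mark of $\Pi$.

Put $R_0=0$ and $R_c=(D+1)(R_{c-1}+1)$. We show by induction on $c=|S\setminus\Pi|$ that such a $y$ is not in $A_{p+R_c}$. The lemma follows by taking the whole schedule and $\Pi=\emptyset$. For $c=0$ no context is confined, so let $c>0$.

**Sinks.** Suppose first that $y$ is an $A_p$-sink, and that it is still in $A_r$ for $r=p+R_{c-1}$. We show that it is ready in round $r$.

Take $z\in A_r\cap[T_0,T_n]$ on another stack. It lies in some $J_h=(T_h,T_{h+1}]\subseteq J$. The mark $s$ used by $T_{h+1}$ is not moved in $J_h$, and $s\notin\Pi$ because $y$ is confined. By induction, $z$ is not $(J_h,\Pi\cup\{s\})$-confined in round $p$.

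So some $A_p$-route from $z$ either visits a context of $J_h$ using a mark of $\Pi\cup\{s\}$, or leaves $J_h$. In the first case the session of that context covers $T_{h+1}$. In the second, the sessions at the two ends of the leaving link cover everything between them, so one of them covers $T_{h+1}$. Hence $y$ is ready, and $y\notin A_{p+R_{c-1}+1}$.

**Other Contexts.** Suppose every $A_p$-route from $y$ has at most $g$ crossings. We show by induction on $g$ that $y$ is removed within $(g+1)(R_{c-1}+1)$ rounds. We have just proved the case $g=0$.

The target of the first crossing of any such route is confined, and its own routes have at most $g-1$ crossings. So all these targets are removed within $g(R_{c-1}+1)$ rounds. If $y$ remains, it is then a confined sink, and the previous case applies. Since $g\le D$, we are done. $\square$

### B.2 A Pigeonhole Lemma

Add a dummy session $\top$ that covers every position. Each position is then covered by $W=|S|+1$ sessions.

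A *chain* is a sequence $(x_1,\sigma_1),\dots,(x_t,\sigma_t)$ of positions and sessions in which $\sigma_j$ covers $x_j$ and, if $j<t$, also $x_{j+1}$.

**Lemma B.1 (Lifting).** For all $t,c,M$ there is a computable $N$ with the following property. Suppose each of $N$ disjoint intervals contains the first position of a chain of length at most $t$, and that these chains end in at most $c$ different sessions.

Then there are a session $\sigma$ and $M$ disjoint intervals within the convex hull of the given ones. Each new interval contains a given interval and the positions of that interval's chain up to a pair with session $\sigma$.

*Proof.* We use induction on $t$. If some session is first in $M$ of the chains, we are done. This happens when $t=1$ and $N\ge cM$.

Otherwise, group the intervals into consecutive blocks of $(2W+c)M$. Consider the convex hull $B$ of one block. At most $2W$ sessions cover an endpoint of $B$, and at most $c$ are last sessions. Each of these is first in fewer than $M$ chains.

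So some chain of the block has length at least 2 and a first session that covers neither endpoint of $B$. That session covers only positions in $B$, so $x_2\in B$. Apply the induction hypothesis to the hulls $B$ and to these chains with their first pairs removed. $\square$

### B.3 Proof of Lemma 5.4

Let $p$ witness that $y_0$ is ready in round $r$, and write $A=A_p$. We call the elements of $H_A(y_0)$ *ports*. They include $H_{A_r}(y_0)$. A context is *foreign* if it is not on stack $i$. Below, "bounded" means bounded by a computable function of the scheduler and $n$.

Every port has a chain of length at most $n$. Follow its hops backwards towards $y_0$, pairing each port with its own session, until a session covers $y_0$. These chains end in at most $|S|$ sessions.

**Step 1: Piercing the Forks.** A *wide fork* is defined like a fork, with "$K$-fold for" in place of "a loop for" throughout, and with routes of at most $\ell$ links. Its *extent* is the convex hull of its contexts and intervals. We claim that the number of wide forks at ports with pairwise disjoint extents is bounded.

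Otherwise, apply Lemma B.1 to the extents and the chains of their ports. We obtain a session $\sigma$ and $2D+1$ disjoint intervals. Each contains a wide fork and a sequence of hops from a context of $\sigma$ to the fork's port.

Among the odd-numbered intervals, two such contexts $x<x'$ of $\sigma$ are the same transition. Then $\Lambda=[x,x')$ is a loop. The mark of $\sigma$ is not moved in $(x,x']$, and hence not at $x$, so $\sigma$ surrounds $\Lambda$. Also $\Lambda$ contains an even-numbered interval, with its hops and wide fork.

It remains to shrink the intervals of this fork to disjoint loops. There are at most $2\ell+3$ intervals, and at most $2\ell+n+3$ contexts to avoid. Split each interval into $5\ell+5$ parts that are $|Q|$-fold, and discard the parts that contain a context to be avoided.

Now repeatedly choose, among the intervals not yet served, the remaining part that ends first. Each choice rules out at most one further part of every other interval. Since $n<\ell$, every interval is served. Choosing a loop in each selected part gives a straddle, a contradiction.

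For any finite family of intervals, the least number of points meeting all of them equals the largest number of pairwise disjoint members. So there is a bounded set $Z$ of positions meeting the extent of every wide fork at a port. We add $T_0,\dots,T_n$ to $Z$.

**Step 2: Leads and Ties.** A *lead* of a foreign context $x$ is an $A$-route $z_1,\dots,z_t$ of foreign contexts such that $z_1$ sees $x$. A lead is *rooted* if some $\sigma(z_j)$ covers a point of $Z$. We call $x$ rooted if it has a rooted lead. A *tie* of $x$ is a lead followed by a wide transfer to stack $i$.

> $(*)$ If a foreign $x\in[T_0,T_n]$ is seen by $z\in A_r$, then $x$ has a rooted lead or a tie starting at $z$.

Indeed, if $z>T_n$ then $\sigma(z)$ covers $T_n$. Otherwise use condition 2 of Definition 5.2, stopping the route if it is about to enter stack $i$.

A lead gives a chain $(x_1,\sigma(z_1)),\dots,(x_t,\sigma(z_t))$ in which each $z_j$ sees $x_j$. Take $x_1=x$. For a hop take $x_{j+1}=z_j$. For a crossing, let $x_{j+1}$ be a context of its interval on the stack of $z_{j+1}$.

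Note also that the sessions of a tie of $x$ with transfer interval $I$ together cover $[x,\max I]$.

**Step 3: The Stretches.** We claim that only boundedly many disjoint intervals can each contain both a port and a rooted context.

Otherwise apply Lemma B.1 twice. Apply it first to the chains of the ports. Then apply it to the chains of the rooted leads, each stopped at a session covering a point of $Z$. We obtain sessions $\sigma,\sigma'$ and $2K+2$ disjoint intervals. Each contains a port of $\sigma$ and a foreign context seen by some context of $\sigma'$ that belongs to $A$.

The hull $I$ of the middle $2K$ intervals is surrounded by $\sigma$ and by $\sigma'$. Take the port in the first interval, and the context of $\sigma'$ supplied by the last interval. There is a wide crossing between them over $I$. This contradicts the fact that $y_0$ is an $A$-sink.

Put two consecutive ports in the same group unless the closed interval between them contains a rooted context or a point of $Z$. The stretches are the convex hulls of the groups. By the claim, their number is bounded, and the first is $\{y_0\}$ because $y_0\in Z$.

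For a singleton stretch take $P_y=\emptyset$. From now on, let $J$ be any other stretch. It contains no rooted context and no point of $Z$.

For a tie of $x\in J$ with transfer interval $I$, the interval $[x,\max I]$ avoids $Z$. By the choice of $Z$ we obtain the following.

> $(\dagger)$ There is no wide fork at a port of $J$ whose origin lies in $J$ and whose feeds come from ties of contexts in $J$.

Here a feed comes from a tie of $x$ if it follows that tie, possibly after an initial hop from $x$, and delivers in part of its transfer interval.

**Step 4: The Sets $P_y$.** Split the transfer interval of each tie into two $K$-fold halves $I^-<I^+$. For a port $y\in J$, call the tie *early* if $I^-<y$, and *late* otherwise. A late tie has $y<I^+$.

No $x\in J$ has both an early and a late tie. These would form a wide fork of kind (a), contradicting $(\dagger)$.

Call a foreign context *free* if no context of $A_r$ sees it. By $(*)$, every other foreign context of $J$ has a tie, and we call it early or late accordingly. For a port $y$, let $P_y$ consist of

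- the contexts of $J$ on stack $i$ before $y$;
- the early contexts of $J$;
- the free contexts of $J$ whose nearest preceding non-free context is in $P_y$.

All of these precede $y$, and $P_y$ grows with $y$. If $y$ is on stack $i$ but is not a port, take the set of the preceding port and add the contexts of $J$ on stack $i$ before $y$. This gives property 1.

For property 2, let $x<x'$ in $J$ be consecutive contexts of one foreign $r$-segment. Some $z\in A_r$ sees both. By $(*)$, $x$ has a tie starting at $z$, and this is also a tie of $x'$. So $x$ and $x'$ are both early or both late.

**Step 5: Counting Intervals.** Suppose that, for a port $y$, the set $P_y$ has too many maximal intervals. Each begins with a non-free context. Each, except possibly the last, is immediately followed by a late context before $y$. So there are many disjoint intervals in $J$ before $y$, each containing a late context and a non-free element of $P_y$.

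Apply Lemma B.1 to the chains of the late ties, each stopped at a session covering $y$. Call the resulting session $\sigma'$.

Apply it again to chains for the elements of $P_y$, chosen as follows. For a context $x$ on stack $i$, use $(x,\top)$. For an early context, use the chain of its tie followed by $(x,\top)$, where $x\in I^-$ is on stack $i$. Call the resulting session $\sigma''$.

We obtain $K+2$ disjoint intervals in $J$ before $y$, each containing a chain position for $\sigma'$ and one for $\sigma''$. Let $I_0$ be the hull of the middle $K$ intervals.

The position for $\sigma'$ in the last interval has a late tie starting at a context $z_2$ of $\sigma'$, namely a suffix of the original tie. We have $I_0<z_2$, and $\sigma'$ surrounds $I_0$.

If $\sigma''=\top$, then $I_0$ is $K$-fold for stack $i$ and the stack of $z_2$. This gives a wide fork of kind (c) at $y$. Otherwise the last interval similarly supplies an early tie starting at a context $z_1$ of $\sigma''$. This gives a wide fork of kind (b) with origin $I_0$. Both cases contradict $(\dagger)$, which proves property 3. $\square$

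## C Proofs for the Finite Index Lemma

### C.1 Visibility

**Lemma C.1 (Visibility).** In a run of $M_r$ from any configuration, a context opens only

- cells created in contexts that it sees, or
- cells of the first configuration, and these only if its mark has not been moved during the run.

*Proof.* Erase the class annotations. We obtain a run of $M_0$ in which some actions are replaced by overwrites, while the control state changes as in $M_0$.

Treat the initial cells as created at the start of the run. We maintain the following invariant: if $s$ is in the colour of a register, then $s$ has not been moved since that register's cell was created. Entry edges, builds and overwrites clearly preserve it.

Suppose an opening gives a child a colour containing $s$. Then $s$ has not been moved since the parent was created. If the parent is initial or came from an overwrite, the child has the same creation time. Otherwise $s$ was in the child's colour when the parent was built, so the invariant at that moment covers the earlier period. The lemma follows from the colour test on opening edges. $\square$

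### C.2 Types for a Single Stack

An *alternating tree automaton* has transitions $q\xrightarrow{f}(\Theta_0,\dots,\Theta_k)$, where the $\Theta_j$ are sets of states. Such a transition accepts $f(u_0,\dots,u_k)$ from $q$ if every $u_j$ is accepted from all states of $\Theta_j$.

Consider build and open actions $o_1,\dots,o_T$, executed in turn from a tuple $\bar u$. Let $E_1$ be the set of steps that open a cell of $\bar u$. Obtain $E_{h+1}$ from $E_h$ by adding, for each $e\in E_h$, all later steps that open a cell held in a register kept by $e$.

Kept registers have higher order than the opened cell. So the steps of $E_{h+1}\setminus E_h$ have order at least $h+1$, and $E_{n+1}=E_n$.

**Lemma C.2 (Types).** Let $G_0,\dots,G_T$ be sets of tuples such that $G_T$ contains every tuple and $o_t^{-1}(G_t)\subseteq G_{t-1}$ for all $t$. Suppose that the sets $G_{e-1}$, for $e\in E_n$, take at most $N$ values.

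Then there are an alternating tree automaton and a set of its states for each register, such that $\bar u$ is accepted and every accepted tuple is in $G_0$. The number of states is at most a computable bound $B(N,n)$.

*Proof.* Write $c^t_j$ for the cell in register $j$ after step $t$. By backward recursion on time, we define a set of terms $\theta_e$ for each opening step $e$, and we put
$$U_t(c)=\bigcap\{\theta_e \mid e>t\text{ and step }e\text{ opens the cell }c\}.$$
An empty intersection contains every term.

Suppose step $e$ has order $k$ and opens register $j_0$. Let $\theta_e$ contain a term $v$ if every tuple $\bar v$ with $v_{j_0}=v$, and with $v_j\in U_e(c^e_j)$ for all $j>k$, belongs to $G_{e-1}$.

We prove two statements together by backward induction.

- $(\mathrm I_t)$ If $v_j\in U_t(c^t_j)$ for all $j$, then $\bar v\in G_t$.
- $(\mathrm T_e)$ If step $e$ opens the cell $f(c_0,\dots,c_k)$, and $v_j\in U_e(c_j)$ for all $j\le k$, then $f(v_0,\dots,v_k)\in\theta_e$.

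Statement $(\mathrm I_T)$ is trivial. Statement $(\mathrm T_e)$ follows from $(\mathrm I_e)$ and $o_e^{-1}(G_e)\subseteq G_{e-1}$. If step $t$ opens a cell, $(\mathrm I_{t-1})$ follows from the definition of $\theta_t$.

Now let step $t$ be a build, and let $\bar v$ satisfy the hypothesis of $(\mathrm I_{t-1})$. We claim that the term built from $\bar v$ in place of each new cell $c$ belongs to $U_t(c)$. This follows by induction on the term: for each $e>t$ that opens $c$, apply $(\mathrm T_e)$, using $U_t(c_j)\subseteq U_e(c_j)$ for the children $c_j$ of $c$. Thus $o_t(\bar v)\in G_t$ by $(\mathrm I_t)$, and so $\bar v\in G_{t-1}$.

The states of the automaton are the distinct sets $\theta_e$ with $e\in E_1$. Each $e\in E_1$ that opens $f(c_0,\dots,c_k)$ contributes the transition
$$\theta_e\xrightarrow{f}(\Theta_0,\dots,\Theta_k),\qquad \Theta_j=\{\theta_{e'}\mid e'>e\text{ opens }c_j\}.$$
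Register $j$ starts from all $\theta_e$ such that $e$ opens $c^0_j$.

By induction on terms, every cell of $\bar u$ is accepted from $\theta_e$ for each $e$ that opens it. So $\bar u$ is accepted. By $(\mathrm T_e)$, every term accepted from $\theta_e$ belongs to $\theta_e$. By $(\mathrm I_0)$, every accepted tuple is therefore in $G_0$.

Finally, let $b_k$ be the number of distinct sets $\theta_e$ with $e\in E_n$ of order $k$. Such a set is determined by $G_{e-1}$, by the opened register, and by a collection of sets $\theta_{e'}$ of higher order with $e'\in E_n$. Hence
$$b_k\le 2N\cdot2^{\,b_{k+1}+\dots+b_n},$$
which gives the bound. $\square$

### C.3 Proof of Lemma 5.5

Take a run of $M_r$ to a final state, starting inside a context $y_0$ of rank $r$ on stack $i$. Its contexts form a suffix of a correctly ranked schedule, so Lemma 5.4 applies. We regard each overwrite in the run as a build of the terms actually written.

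Only contexts of $A_r$ open cells. By Lemma C.1, the steps of $E_1$ on stack $i$ occur in contexts that see $y_0$. Also, a context that opens a cell kept by an earlier step sees the context of that step. By induction, the steps of $E_h$ lie within $h$ hops of $y_0$. So all steps of $E_n$ lie in $H_{A_r}(y_0)$.

We construct sets $G_t$ for Lemma C.2 by allowing the run to be rearranged within each stretch.

**Variants.** Call a sequence of actions *closed* if it can be executed from every tuple of registers. By Lemma C.1, on each stack $j\ne i$, every $r$-segment other than the first in the run opens only cells that it created. Its actions are therefore closed.

Let $\pi_J$ be the path of control edges taken in a stretch $J$. The segments divide its edges on stack $j\neq i$ into *blocks*. Call the first block $\alpha_j$ and the last $\omega_j$. The blocks between them are complete segments and are closed.

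A *variant* of $\pi_J$ is a path between the same two control states, with the following edges on each stack $j\ne i$:

- none, if $\pi_J$ has none;
- just $\alpha_j$, if $\pi_J$ has a single block on $j$;
- otherwise $\alpha_j$, then any sequence of closed blocks, then $\omega_j$.

The division into blocks is part of the variant.

**Interfaces.** A *cut* of a variant is a set $P$ of its edges that splits no block and contains an initial part of the edges on stack $i$.

The *interface* of the cut lists, in order, the maximal intervals of $P$ and of its complement. For each interval it records the side, the first and last control states, and the set of stacks that occur in it. It also records which of the $\alpha_j$ and $\omega_j$ lie in $P$.

Suppose two cuts have the same interface. Replace the complementary intervals of the first by those of the second. We claim that the result is a variant, with a cut of the same interface.

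It is a path because the control states agree. If a block of stack $j$ is spread over several intervals, the intervals of the other side between them contain no edge on stack $j$. The interface records this, so the block is still uninterrupted on its stack. For the same reason, $\alpha_j$ stays first, $\omega_j$ stays last, and the cut still contains an initial part of stack $i$'s edges. Each $\alpha_j$ and $\omega_j$ occurs once, because the two cuts agree on its side. This proves the claim.

**The Sets $G_t$.** Number the steps on stack $i$ as $1,\dots,T$, and define $G_t$ backwards. Let $G_T$ contain all tuples. For a step $t$ outside the stretches, put $G_{t-1}=o_t^{-1}(G_t)$.

Consider a stretch $J$, and let $G_J$ be the set already defined after its last step. For an interface $\iota$, define $G_J(\iota)$ as follows. It contains a tuple if there is a variant with a cut of interface $\iota$ whose stack-$i$ actions outside the cut lead from that tuple into $G_J$.

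For a step $t$ in context $y\in J$, let $P^t$ consist of the edges of the contexts in $P_y$ and the edges of $y$ before $t$. By Lemma 5.4, $P^t$ is a cut of $\pi_J$, and these cuts increase with $t$. Put $G_{t-1}=G_J(\iota_t)$, where $\iota_t$ is the interface of $P^t$.

We check that $o_t^{-1}(G_t)\subseteq G_{t-1}$. For the last step of $J$, the path $\pi_J$ itself is a witness.

For another step, suppose $o_t(\bar v)\in G_t$ is witnessed by a cut with interface $\iota_{t+1}$. Combine the actual edges in $P^{t+1}$ with the complement of that cut. The resulting variant contains $P^t$, which is again a cut. Its interface is still $\iota_t$, because each replaced interval lies outside $P^t$ and keeps its end states and its set of stacks. The stack-$i$ actions outside $P^t$ are $o_t$ followed by those of the witness. Hence $\bar v\in G_{t-1}$.

**Soundness of $G_0$.** At the first step of a stretch the cut is empty. So, for any $\bar v\in G_0$, we can replace each $\pi_J$ by a variant such that all actions on stack $i$ can be executed from $\bar v$.

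On every other stack we have only inserted or deleted closed blocks between complete segments, and the first segment remains first. These actions can therefore be executed from the original contents. Hence replacing the registers of stack $i$ by any $\bar v\in G_0$ gives a configuration in $Pre^*(M_r)$.

**The Congruence.** For $e\in E_n$, Lemma 5.4(3) shows that $\iota_e$ has at most $2C+3$ intervals. There are at most $C$ stretches. So the sets $G_{e-1}$ take at most $N$ values, for a number $N$ computable from $C$ and $M_r$ and independent of the run. Let $B=B(N,n)$.

Define $u\approx_r u'$ if $u$ and $u'$ have the same order and every alternating tree automaton with states $\{1,\dots,B\}$ accepts them from the same states. There are finitely many such automata, so this is a computable congruence of finite index.

The automaton of Lemma C.2 accepts the original registers of stack $i$. It therefore accepts all $\approx_r$-equivalent registers, and these belong to $G_0$. By the soundness of $G_0$, the modified configuration is in $Pre^*(M_r)$. $\square$
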